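\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
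\newcommand{\cl}[1]{\overline{\{#1\}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short construction of perverse Artin motives]{A short construction of perverse Artin motives with integral coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ruimy's theorem that constructible Artin \'etale motives with integral coefficients carry the perverse motivic t-structure over an excellent scheme of dimension at most $2$. The existence of the t-structure and the t-exactness of the realizations both follow from one statement: the costalks of an Artin motive are finitely generated in low degrees. Artin vanishing becomes a corollary. The same proof shows that the perverse homotopy t-structure exists in dimension $3$, a case that Ruimy left open.
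\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\'Etale motives over a scheme have six functors and $\ell$-adic realizations \cite{Ayoub,CD}. They are expected to carry a t-structure which every realization sends to the perverse t-structure of \cite{BBD}. This is far from known, but one can look for such a t-structure on the motives that come from finite morphisms.

\begin{definition*}
Let $S$ be a scheme with a dimension function $\delta$ and let $R$ be a localization of $\Z$.
\begin{enumerate}
\item The motives $f_*\un_X$, for $f\colon X\to S$ finite, generate a localizing subcategory $\DM^A_{\et}(S,R)$ and a thick subcategory $\DM^A_{\et,c}(S,R)$ of $\DM_{\et}(S,R)$. Their objects are the \emph{Artin motives} and the \emph{constructible Artin motives}.
\item The \emph{perverse homotopy t-structure} $t_{hp}$ on $\DM^A_{\et}(S,R)$ is the one whose non-positive part is generated, under colimits and extensions, by the motives $f_!\un_X[\delta(X)]$ for $f\colon X\to S$ quasi-finite.
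\end{enumerate}
\end{definition*}

The t-structure $t_{hp}$ exists for formal reasons \cite[1.4.4.11]{HA}. The questions are whether its truncations preserve constructibility, and whether the reduced $\ell$-adic realizations
\[
\bar\rho_\ell\colon \DM^A_{\et,c}(S,R)\longrightarrow \D^b_c(S[1/\ell],R\otimes\Z_\ell)
\]
are t-exact for the perverse t-structure on the target. When both answers are positive, one obtains the \emph{perverse motivic t-structure}.

\begin{introthm}\label{main}
Let $S$ be an excellent scheme with a dimension function and let $R$ be a localization of $\Z$.
\begin{enumerate}
\item If $\dim S\le 3$, then $t_{hp}$ induces a t-structure on $\DM^A_{\et,c}(S,R)$.
\item If $\dim S\le 2$, then $\bar\rho_\ell$ is t-exact for every prime $\ell$.
\item If $\dim S\le 2$ and $f\colon T\to S$ is quasi-finite and affine, then the functor $f_!\colon \DM^A_{\et,c}(T,R)\to\DM^A_{\et,c}(S,R)$ is t-exact.
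\end{enumerate}
\end{introthm}

For $\dim S\le 2$ this is the main result of Ruimy \cite[Theorems 6 and 7]{AM2}. He also shows that (1) fails for $R=\Z$ over affine $4$-space, and points to \cite{APS} for the optimality of the bound in (2). Assertion (1) in dimension $3$ is stated as open in \cite{AM2}.

\subsection*{Summary of the paper}
\begin{itemize}
\item Section~\ref{sec:points} lists the general facts on \'etale motives that we use. It attaches to a motive $M$ and a point $x$ two complexes of abelian groups, the stalk $M_x$ and the costalk $M^!_x$.
\item Section~\ref{sec:costalks} proves that costalks are finitely generated in low degrees, and that a lower bound on a costalk spreads to nearby specializations.
\item Section~\ref{sec:t} deduces Theorem~\ref{main}, first for $R=\Z$ and then for all $R$.
\end{itemize}

\subsection*{Finiteness of costalks}
To truncate a motive, we remove the part of $M^!_x$ in degrees $\le-\delta(x)$, one point at a time, starting from the generic points. The obstacle is that costalks can contain groups such as $\Q_\ell/\Z_\ell$, and removing these would destroy constructibility. The following statement says where they cannot occur.

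\begin{introprop}[see Proposition~\ref{finiteness}]
Let $S$ be excellent of dimension at most $3$, let $M\in\DM^A_{\et,c}(S,\Z)$, and let $x$ be a point of characteristic exponent $p$. Suppose that $M^!_y$ lies in degrees $\ge a$ for every generization $y\neq x$ of $x$. Then $\Hl^n(M^!_x)$ is finitely generated over $\Z[1/p]$ for $n\le a+2$.
\end{introprop}

We need finite generation up to degree $-\delta(x)$. In the construction of the truncation we can take $a=1-\delta(x)-\dim S$, which is enough when $\dim S\le3$. For the t-exactness of the realization we can take $a=-\delta(x)-\dim S$, which is enough when $\dim S\le2$.

\subsection*{Relation to earlier work}
The proof in \cite{AM2} is built on the Artin truncation functor $\omega^0$ of Ayoub and Zucker \cite{AZ} and on the stability of cohomological motives under the six functors. It constructs the t-structure rationally and proves a motivic Artin vanishing theorem. It then localizes the categories at each prime and computes $\omega^0i^*j_*$ on an embedded resolution of a surface. A further computation with gluing data treats the realization. None of these steps is needed here. In particular, (1) and (2) use no form of Artin vanishing, and no t-structure on motives is taken as known. We do not revisit the results of \cite{AM2} that hold in arbitrary dimension.

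Several ideas are borrowed. A pointwise description of $t_{hp}$ is in \cite[Proposition~2]{AM2}. The observation that divisible torsion lies in degrees which the truncation can ignore is also Ruimy's, and our Lemma~\ref{regular} is an elementary form of computations in \cite[\S\S3.2--3.3]{AM2}. Building a t-structure from conditions at points by noetherian induction follows \cite{BBD}, Gabber \cite{Gabber} and, for motives, Vaish's punctual gluing \cite{Vaish}. A similar use of finiteness in a range of degrees occurs for the perverse coherent sheaves of Deligne, Arinkin and Bezrukavnikov \cite{AB}. What we add is Proposition~\ref{finiteness}, and the fact that it controls both the truncation and the realization.

\section*{Notations and conventions}

\subsection*{Categories and complexes}
We work with stable $\infty$-categories and cohomological indexing, and $\map$ denotes the mapping complex. We write $C/m$ for the cone of multiplication by $m$ on $C$. For a complex $C$, the notation $C\ge n$ means that $\Hl^k(C)=0$ for $k<n$, and similarly for $C\le n$. We call $C$ \emph{torsion} if $C\otimes\Q=0$. A complex over a localization of $\Z$ is \emph{perfect} if it is bounded with finitely generated cohomology.

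\subsection*{Schemes}
Schemes are noetherian and finite-dimensional. Quasi-finite and \'etale morphisms are separated and of finite type. Locally closed subsets have their reduced structure. We write $y\succ x$ if $x\in\cl y$ and $y\ne x$. A dimension function $\delta$ on $S$ satisfies
\begin{equation}\label{delta}
\delta(y)-\delta(x)=\operatorname{codim}_{\cl y}(x)\le\dim S\qquad\text{for }y\succ x.
\end{equation}
A quasi-finite $S$-scheme $X$ carries the pullback of $\delta$, whose maximum is denoted by $\delta(X)$. For $f\colon X\to S$ proper we put $h_S(X)=f_*\un_X$. A motive is \emph{supported} on a closed subset if it vanishes on the complement.

From now on, $S$ is an excellent scheme with a dimension function $\delta$. Until Section~\ref{sec:coeff} the coefficients are $\Z$, and we put $\A(S)=\DM^A_{\et,c}(S,\Z)$.

\section{\'Etale motives at a point}\label{sec:points}

\subsection{Recollections}
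For a scheme $Y$, put $\RG(Y)=\map_{\DM_{\et}(Y,\Z)}(\un_Y,\un_Y)$. We use the following general facts.

\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{six} \emph{Six functors} \cite[5.6.2, 6.2.14]{CD}. \'Etale motives have the six functors, with proper and smooth base change and the localization triangles
\[
j_!j^*\to\mathrm{id}\to i_*i^*,\qquad i_*i^!\to\mathrm{id}\to j_*j^*.
\]
Over excellent schemes these functors preserve constructible motives. By base change and Zariski's Main Theorem, $\A(-)$ is stable under pullback and under $f_!$ for $f$ quasi-finite \cite[1.17]{PL}.

\item\label{cont} \emph{Continuity} \cite[6.3.9]{CD}. If $X=\lim X_\alpha$ is a cofiltered limit with affine transition maps, the category of constructible motives on $X$ is the colimit of those on the $X_\alpha$.

\item\label{rat} \emph{Localization of coefficients} \cite[\S5.4]{CD}. If $N$ is constructible and $R$ is a localization of $\Z$, then $\map(N,N')\otimes R=\map(N\otimes R,N'\otimes R)$. Moreover, if $Y$ is regular, then $\RG(Y)\otimes\Q$ is $\Q^{\pi_0(Y)}$ in degree $0$ \cite[Appendix~B]{PL}.

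\item\label{rig} \emph{Rigidity} \cite[\S5.5, 6.3.11, \S A.3]{CD}. A prime $p$ acts invertibly on motives over an $\F_p$-scheme. Motives on $X$ with coefficients in $\Z/\ell^r$ are equivalent to complexes of \'etale $\Z/\ell^r$-sheaves on $X[1/\ell]$, compatibly with the six functors. Constructible motives give bounded constructible complexes.

\item\label{dual} \emph{Generic dualizability} \cite[6.3.26]{CD}. A constructible motive $N$ is dualizable on a dense open subset $V$. Hence, for all primes $\ell$ at once, $N/\ell$ has locally constant cohomology sheaves on $V[1/\ell]$.

\item\label{field} \emph{Artin motives over a field.} There is a colimit-preserving functor $\rho_!\colon\D(X_{\et},\Z)\to\DM_{\et}(X,\Z)$ which commutes with pullback and sends $g_!\Z$ to $g_!\un$ for $g$ \'etale \cite[4.4.2]{CD}. Let $k$ be a field of characteristic exponent $p$ and let $\Lambda=\Z[1/p]$. Let $\D^b_c(k,\Lambda)\subset\D(k_{\et},\Lambda)$ consist of the complexes with perfect geometric fiber. It is the thick subcategory generated by the $g_*\Lambda$ with $g$ finite \'etale, and $\rho_!$ restricts to an equivalence $\D^b_c(k,\Lambda)\simeq\A(k)$. See \cite{AM1}; the generation statement comes from \cite{BG}.
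\end{enumerate}

We pass between integral, rational and finite coefficients as follows.

\begin{lemma}\label{algebra}
A complex $C$ of abelian groups satisfies $C\ge n$ if and only if $C\otimes\Q\ge n$ and $C/\ell\ge n-1$ for every prime $\ell$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. If they hold and $k<n$, then $\Hl^k(C)$ is a torsion group. Its $\ell$-torsion is a quotient of $\Hl^{k-1}(C/\ell)=0$ for every $\ell$, so it vanishes.
\end{proof}

\subsection{Stalks, costalks and links}
Let $N$ be a constructible motive over a field $k$ with separable closure $\bar k$. Put
\[
\Gamma(N)=\map(\un_{\bar k},N_{\bar k}).
\]
By \ref{cont}, this is the geometric fiber of $\rho^!N$, where $\rho^!$ is right adjoint to $\rho_!$. By \ref{field}, we have $\rho^!\rho_!K=K$ for $K\in\D^b_c(k,\Lambda)$.

\begin{definition}
Let $M\in\A(S)$, let $x\in S$ and let $i\colon\cl x\to S$ be the inclusion. Denote by $x^*M$ and $x^!M$ the restrictions of $i^*M$ and $i^!M$ to $\Spec k(x)$. The \emph{stalk} and the \emph{costalk} of $M$ at $x$ are
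\[
M_x=\Gamma(x^*M),\qquad M^!_x=\Gamma(x^!M).
\]
The \emph{link} $L_x(M)$ is the cone of the map induced by $i^!M\to i^*M$:
\begin{equation}\label{link}
M^!_x\longrightarrow M_x\longrightarrow L_x(M).
\end{equation}
These are complexes over $\Lambda_x=\Z[1/p]$, where $p$ is the characteristic exponent of $k(x)$. Their finiteness properties always refer to this ring.
\end{definition}

\begin{lemma}\label{basic}
Let $M\in\A(S)$ and $x\in S$.
\begin{enumerate}
\item The stalk $M_x$ is perfect, and it vanishes only if $x^*M=0$.
\item For each $m\ge1$, the $m$-torsion of $\Hl^n(L_x(M))$ is finite, and it is zero for all but finitely many $n$.
\item If $M$ is supported on $\cl y$ and $y\not\succ x$, then $L_x(M)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from \ref{field}. The link is $\Gamma(N)$ for a constructible motive $N$, so $L_x(M)/m$ is bounded with finite cohomology by \ref{rig}. This gives (2). In (3), either $M$ vanishes near $x$, or $y=x$ and $i^!M\to i^*M$ is an equivalence.
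\end{proof}

\section{Costalks of Artin motives}\label{sec:costalks}

In this section we assume that $\dim S\le3$.

\subsection{Motives of proper schemes}

\begin{lemma}\label{regular}
Let $Y$ be a regular scheme.
\begin{enumerate}
\item If $j\colon U\to Y$ is a dense open immersion, then $\fib(\RG(Y)\to\RG(U))$ is torsion and $\ge3$.
\item If $Y$ is connected and lies over a field of characteristic exponent $p$, then $\tau_{\le1}\RG(Y)=\Z[1/p]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fiber is torsion by \ref{rat}, since $\pi_0(U)=\pi_0(Y)$. Modulo $\ell$, it is the \'etale cohomology of $Y[1/\ell]$ with coefficients in $\fib(\F_\ell\to \mathrm{R}j_*\F_\ell)$. This is $\ge2$, because $\mathrm{R}^0j_*\F_\ell=\F_\ell$ on a normal scheme. Apply Lemma~\ref{algebra}.

(2) The cone of $\Z[1/p]\to\RG(Y)$ is torsion by \ref{rat}, and it is $\ge1$ modulo every prime by \ref{rig}. So it is $\ge2$ by Lemma~\ref{algebra}.
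\end{proof}

\begin{definition}
Let $a$ be an integer. A complex $C$ of $\Lambda_x$-modules is \emph{$a$-finite} if $C\otimes\Q\ge a$ and $\tau_{\le a+1}C$ is perfect.
\end{definition}

By the long exact sequence, $a$-finite complexes are stable under extensions and under fibers. If $C$ is $0$-finite and $n\ge a$, then $C[-n]$ is $a$-finite.

\begin{proposition}\label{proper}
Let $X$ be a proper $S$-scheme of dimension at most $3$.
\begin{enumerate}
\item Every stalk of $h_S(X)$ is $0$-finite.
\item Every link of $h_S(X)$ is $0$-finite.
\item All but finitely many costalks of $h_S(X)$ are torsion.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $S$ is affine and, by localization, that $X$ is reduced. There is a proper birational map $\widetilde X\to X$ with $\widetilde X$ regular, by \cite{Lipman} in dimension at most $2$ and by \cite{CP} in dimension $3$. It is an isomorphism outside a nowhere dense closed subset $F$ with nowhere dense preimage $E$. Localization and proper base change give
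\[
h_S(X)=\fib\bigl(h_S(\widetilde X)\oplus h_S(F)\to h_S(E)\bigr).
\]
Each of the three properties is stable under finite sums and fibers, and $E$ and $F$ have smaller dimension than $X$. By induction, each assertion therefore reduces to the case where $X$ is regular and connected.

For (1), proper base change gives $h_S(X)_x=\RG(X_{\bar x})$, where $X_{\bar x}$ is the geometric fiber. We perform the above reduction over the base $\bar x$ and apply Lemma~\ref{regular}(2).

For (2) and (3), let $X$ be regular and connected, and let $y\in S$ be the image of its generic point. Then $h_S(X)$ is supported on $\cl y$. If $y\not\succ x$, the link at $x$ vanishes by Lemma~\ref{basic}(3), and so does the costalk unless $x=y$.

Suppose that $y\succ x$. Then the preimage $X^\circ$ of $S\setminus\cl x$ is dense in $X$. Let $U$ run through the affine \'etale neighborhoods of $\bar x$ in $S$. The schemes $U\times_S\cl x$ have limit $\bar x$, so continuity and localization give
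\[
h_S(X)^!_x=\colim_U\ \fib\bigl(\RG(X\times_SU)\to\RG(X^\circ\times_SU)\bigr).
\]
By Lemma~\ref{regular}(1), this complex is torsion and $\ge3$. This proves (3). Together with (1) and the triangle \eqref{link}, it also proves (2).
\end{proof}

\subsection{Finiteness in low degrees}

\begin{proposition}\label{finiteness}
Let $M\in\A(S)$, $x\in S$ and $a\in\Z$. If $M^!_y\otimes\Q\ge a$ for all $y\succ x$, then $\tau_{\le a+2}M^!_x$ is perfect.
\end{proposition}

\begin{proof}
We claim that $M_y\otimes\Q\ge a$ for all $y\succ x$. By induction on $\dim\mathcal O_{S,y}$, we may assume this at all $y'\succ y$. Lemma~\ref{links} below then gives $L_y(M)\otimes\Q\ge a$, and the claim follows from \eqref{link}.

Applying the same lemma at $x$, we find that $\tau_{\le a+1}L_x(M)$ is perfect. Since $M_x$ is perfect, we conclude by the exact sequences
\[
\Hl^{n-1}(L_x(M))\to\Hl^n(M^!_x)\to\Hl^n(M_x).\qedhere
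\]
\end{proof}

\begin{lemma}\label{links}
Let $M\in\A(S)$, $x\in S$ and $a\in\Z$. If $M_y\otimes\Q\ge a$ for all $y\succ x$, then $L_x(M)$ is $a$-finite.
\end{lemma}

\begin{proof}
We use noetherian induction on a closed subset $Z$ on which $M$ is supported. The case $Z=\varnothing$ is trivial. Let $y$ be a generic point of $Z$, and let $u\colon V\to S$ be the inclusion of an open subset of $Z$ with $y\in V\subset\cl y$. The cone of $u_!u^*M\to M$ is supported on $Z\setminus V$, where it has the same stalks as $M$. The induction hypothesis applies to this cone. It is thus enough to show that $L_x(u_!u^*M)$ is $a$-finite for one such $V$. By Lemma~\ref{basic}(3), we may assume that $y\succ x$.

By \ref{field} and Maschke's theorem, $y^*M\otimes\Q$ is a finite sum of shifted rational representations of a finite Galois group. They lie in degrees $\ge a$ by hypothesis, and each is a summand of a permutation representation. Hence $y^*M\otimes\Q$ is a retract of $y^*P\otimes\Q$ for a finite sum
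\[
P=\bigoplus_{n\ge a}h_S(X_n)[-n],
\]
where $X_n$ is the normalization of $\cl y$ in a finite \'etale $k(y)$-algebra. The $X_n$ are finite over $S$, because $S$ is excellent. We clear denominators by \ref{rat} and spread out by \ref{cont}. For $V$ small enough, we get maps
\[
u^*M\longrightarrow u^*P\longrightarrow u^*M
\]
whose composite is multiplication by an integer $m\ge1$.

Let $X'_n\subset X_n$ be the preimage of $\cl y\setminus V$. Then
\[
u_!u^*h_S(X_n)=\fib\bigl(h_S(X_n)\to h_S(X'_n)\bigr),
\]
so $L_x(u_!u^*P)$ is $a$-finite by Proposition~\ref{proper}(2). The kernel of
\[
\Hl^k(L_x(u_!u^*M))\longrightarrow\Hl^k(L_x(u_!u^*P))
\]
is killed by $m$. By Lemma~\ref{basic}(2), it is finite, and it is zero for almost all $k$. Therefore $L_x(u_!u^*M)$ is $a$-finite as well.
\end{proof}

\begin{remark}
The bound $a+2$ is sharp. At a closed point of a regular curve, of characteristic exponent $p$, purity identifies the costalk of $\un$ with $\bigoplus_{\ell\ne p}\Q_\ell/\Z_\ell$ in degree $3$. In this example $a=0$.
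\end{remark}

\subsection{Spreading out a lower bound}
The next lemma will make the truncation procedure stop.

\begin{lemma}\label{spread}
Let $M\in\A(S)$ and $x\in S$, and suppose that $M^!_x\ge1-\delta(x)$. Then $M^!_z\ge1-\delta(z)$ for all $z$ in a dense open subset of $\cl x$.
\end{lemma}

\begin{proof}
The motives with only finitely many non-torsion costalks form a thick subcategory of $\A(S)$. By Proposition~\ref{proper}(3), it is all of $\A(S)$. Using also \ref{dual}, choose a regular dense open subset $V\subset\cl x$, with inclusion $u\colon V\to S$, such that $u^!M$ is dualizable and $M^!_z$ is torsion for all $z\in V\setminus\{x\}$.

Fix such a point $z$, of codimension $c=\delta(x)-\delta(z)$ in $V$, and a prime $\ell$. If $\ell$ is the characteristic of $k(z)$, then $M^!_z/\ell=0$. Otherwise $z$ and $x$ lie in the connected regular scheme $V[1/\ell]$, on which $u^!M/\ell$ has locally constant cohomology sheaves. By absolute purity \cite[XVI.3.1.1]{ILO}, the costalk of such a complex at $z$ is its geometric stalk shifted by $[-2c]$. Thus
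\[
\Hl^n(M^!_z/\ell)\cong\Hl^{n-2c}(M^!_x/\ell).
\]
In both cases $M^!_z/\ell\ge2c-\delta(x)$, and $2c-\delta(x)\ge-\delta(z)$. Lemma~\ref{algebra} gives $M^!_z\ge1-\delta(z)$.
\end{proof}

\section{The perverse motivic t-structure}\label{sec:t}

\subsection{The t-structure in dimension at most \texorpdfstring{$3$}{3}}
Define full subcategories of $\A(S)$ by
\begin{align*}
\A^{\le n}&=\{M\mid M_x\le n-\delta(x)\text{ for all }x\in S\},\\
\A^{\ge n}&=\{M\mid M^!_x\ge n-\delta(x)\text{ for all }x\in S\}.
\end{align*}

\begin{theorem}\label{existence}
If $\dim S\le3$, then $t_{hp}$ induces a t-structure on $\A(S)$, and this t-structure is $(\A^{\le0},\A^{\ge0})$.
\end{theorem}

The proof uses two formal lemmas.

\begin{lemma}\label{orthogonal}
If $A\in\A^{\le0}$ and $B\in\A^{\ge1}$, then $\Hom(A,B)=0$.
\end{lemma}

\begin{proof}
Given $\varphi\colon A\to B$, choose a minimal closed subset $i\colon Z\to S$ such that $\varphi$ factors through $A\to i_*i^*A$. Let $\psi\colon i^*A\to i^!B$ be adjoint to such a factorization. Suppose that $Z$ has a generic point $x$, and write $x^*A=\rho_!K$ by \ref{field}. Then
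\[
\Hom(x^*A,x^!B)=\Hom(K,\rho^!x^!B)=0,
\]
because $K\le-\delta(x)$ and $\rho^!x^!B\ge1-\delta(x)$. By continuity, $\psi$ vanishes on an open neighborhood $V$ of $x$ in $Z$. By localization, $\varphi$ then factors through the restriction of $A$ to $Z\setminus V$, contradicting minimality. So $Z$ is empty and $\varphi=0$.
\end{proof}

\begin{lemma}\label{cell}
Let $M\in\A(S)$ and $x\in S$, and suppose that $\tau_{\le-\delta(x)}M^!_x$ is perfect. Then there is an exact triangle $E\to M\to M'$ in $\A(S)$ such that $E$ is supported on $\cl x$ and
\[
E\in\A^{\le0},\qquad E\le_{hp}0,\qquad (M')^!_x\ge1-\delta(x).
\]
\end{lemma}

\begin{proof}
By hypothesis, $K=\tau_{\le-\delta(x)}\rho^!x^!M$ belongs to $\D^b_c(k(x),\Lambda_x)$. We use \ref{field} and the continuity of \'etale cohomology \cite[VII.5]{SGA4}. Over a dense open subset $V\subset\cl x$, the complex $K$ extends to an object $\widetilde K$ of the thick subcategory of $\D(V_{\et},\Lambda_x)$ generated by the $g_*\Lambda_x$ with $g$ finite \'etale. Motives on $V$ are $\Lambda_x$-linear by \ref{rig}, so $\rho_!g_*\Lambda_x=g_*\un$ and $\rho_!\widetilde K\in\A(V)$. The cohomology sheaves of $\widetilde K$ are locally constant and $V$ is connected, so $\widetilde K\le-\delta(x)$.

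Let $u\colon V\to S$ be the inclusion. After shrinking $V$, the map $\rho_!K\to x^!M$ extends by \ref{cont} to a map $\rho_!\widetilde K\to u^!M$. Let $M'$ be the cone of its adjoint
\[
E=u_!\rho_!\widetilde K\longrightarrow M.
\]
On costalks at $x$ this map is $\tau_{\le-\delta(x)}M^!_x\to M^!_x$, so $(M')^!_x\ge1-\delta(x)$.

The stalks of $E$ vanish outside $V$. For $z\in V$ we have $E_z=\widetilde K_{\bar z}\otimes\Lambda_z$, which lies in degrees $\le-\delta(x)\le-\delta(z)$. Hence $E\in\A^{\le0}$. Finally, like every complex of sheaves in degrees $\le-\delta(x)$, the complex $\widetilde K$ is built by colimits and extensions from the $g_!\Z[\delta(x)]$, with $g\colon W\to V$ \'etale and $W\neq\varnothing$. The functor $u_!\rho_!$ preserves colimits and sends these to the generators $(ug)_!\un_W[\delta(W)]$ of $t_{hp}$. Hence $E\le_{hp}0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
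We claim that every $M\in\A(S)$ fits into an exact triangle
\begin{equation}\label{triangle}
A\to M\to B,\qquad A\in\A^{\le0},\quad A\le_{hp}0,\quad B\in\A^{\ge1}.
\end{equation}
Call a point $y$ \emph{good} for $M$ if $M^!_y\ge1-\delta(y)$. We use noetherian induction on a closed subset $Z$ outside which all points are good for $M$. If $Z$ is empty, take $A=0$.

Otherwise let $x$ be a generic point of $Z$. Every $y\succ x$ lies outside $Z$ and is therefore good. By \eqref{delta}, it satisfies $M^!_y\ge-\delta(x)-2$. Proposition~\ref{finiteness} shows that $\tau_{\le-\delta(x)}M^!_x$ is perfect, so Lemma~\ref{cell} provides a triangle $E\to M\to M'$.

The points outside $Z$ are good for $M'$, since $E$ is supported on $Z$. The point $x$ is good for $M'$, and by Lemma~\ref{spread} so are all points of a neighborhood of $x$ in $Z$. By induction, $M'$ has a triangle $A'\to M'\to B$ as in \eqref{triangle}. The fiber $A$ of $M\to M'\to B$ is an extension of $A'$ by $E$. This proves the claim.

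The generators $f_!\un_X[\delta(X)]$ of $t_{hp}$ have stalks in degree $-\delta(X)$ at the points of $f(X)$ and zero stalks elsewhere. So they lie in $\A^{\le0}$, as do their positive shifts. By Lemma~\ref{orthogonal}, every object of $\A^{\ge1}$ is then $\ge_{hp}1$. Thus \eqref{triangle} is the truncation triangle of $M$ for $t_{hp}$, and $t_{hp}$ induces a t-structure on $\A(S)$. Lemma~\ref{orthogonal} and \eqref{triangle} also show that $(\A^{\le0},\A^{\ge0})$ is a t-structure. The two have the same truncation triangles, so they coincide.
\end{proof}

\subsection{t-exactness of the realization}
Under rigidity, $\bar\rho_\ell$ sends $M$ to the system $(M/\ell^r)_r$ on $S[1/\ell]$, and it commutes with the six functors \cite[\S7.2]{CD}. The geometric stalk and costalk of $\bar\rho_\ell M$ at $x\in S[1/\ell]$ are therefore the derived $\ell$-completions of $M_x$ and $M^!_x$. Recall that an $\ell$-adic complex is perverse non-positive if its stalk at every $x$ is $\le-\delta(x)$. It is perverse non-negative if its costalk at every $x$ is $\ge-\delta(x)$.

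\begin{theorem}\label{realization}
If $\dim S\le2$, then $\bar\rho_\ell\colon\A(S)\to\D^b_c(S[1/\ell],\Z_\ell)$ is t-exact for every prime $\ell$.
\end{theorem}

\begin{proof}
Since $M_x$ is perfect, its completion is $M_x\otimes\Z_\ell$. This gives right t-exactness.

Let $M\in\A^{\ge0}$ and $x\in S[1/\ell]$. Put $n=-\delta(x)$ and $C=M^!_x$, so that $C\ge n$. By \eqref{delta}, we have $M^!_y\ge n-2$ for all $y\succ x$. Hence $\Hl^n(C)$ is finitely generated by Proposition~\ref{finiteness}. Consider the triangle
\[
\Hl^n(C)[-n]\longrightarrow C\longrightarrow\tau_{\ge n+1}C.
\]
The completion of the first term is $(\Hl^n(C)\otimes\Z_\ell)[-n]$. The last term is $\ge n$ modulo every $\ell^r$, so its completion is $\ge n$. Thus the completion of $C$ is $\ge n$.
\end{proof}

\subsection{Artin vanishing for \texorpdfstring{$f_!$}{f!}}

\begin{corollary}\label{vanishing}
If $\dim S\le2$ and $f\colon T\to S$ is quasi-finite and affine, then $f_!\colon\A(T)\to\A(S)$ is t-exact.
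\end{corollary}

\begin{proof}
Suppose that $M\in\A(S)$ is killed by every $\bar\rho_\ell$. Then $M_x\otimes\Z_\ell=0$ for all $\ell$ invertible in $k(x)$, so $x^*M=0$ for all $x$ by Lemma~\ref{basic}(1). Continuity, localization and noetherian induction give $M=0$. The $\bar\rho_\ell$ are therefore a conservative family of t-exact functors, and so they detect the t-structure. They commute with $f_!$, and Theorem~\ref{realization} applies to $T$ as well. It remains to know that $f_!$ is perverse t-exact on $\Z_\ell$-complexes.

This is the classical Artin vanishing theorem; we recall how it follows from Gabber's statement. Right t-exactness is seen on stalks. By \cite[XV.1.1.2]{ILO}, $f_*$ is right t-exact with coefficients in $\F_\ell$, hence in $\Z_\ell$ by Nakayama's lemma, hence in $\Q_\ell$. By duality \cite[XVII]{ILO}, $f_!$ is left t-exact with coefficients in $\F_\ell$ and in $\Q_\ell$. Lemma~\ref{algebra}, applied to costalks, gives left t-exactness for $\Z_\ell$.
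\end{proof}

\subsection{Change of coefficients}\label{sec:coeff}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $R=\Z$ consists of Theorems~\ref{existence} and~\ref{realization} and Corollary~\ref{vanishing}. Let $R$ be any localization of $\Z$. The functor
\[
-\otimes R\colon\DM^A_{\et}(S,\Z)\longrightarrow\DM^A_{\et}(S,R)
\]
preserves colimits and the generators of $t_{hp}$, so it is right t-exact. A motive $N$ is $\ge_{hp}0$ exactly when $\map(G,N)\ge0$ for every generator $G$, so the functor is left t-exact by \ref{rat}.

Again by \ref{rat}, a map between objects of the form $N\otimes R$, with $N\in\A(S)$, is defined over $\Z$ up to a unit of $R$. These objects are thus stable under cones, and their retracts form a thick subcategory. Hence every $M\in\DM^A_{\et,c}(S,R)$ is a retract of some $N\otimes R$.

Each truncation $\tau M$ is then a retract of $(\tau N)\otimes R$, which is constructible. This proves (1). It also shows that if $M$ is non-positive or non-negative, then $N$ can be chosen with the same property. Assertions (2) and (3) follow, since $\bar\rho_\ell$ and $f_!$ commute with $-\otimes R$, and $-\otimes R$ is perverse t-exact on $\ell$-adic complexes.
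\end{proof}

\end{document}
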